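\documentclass[11pt,letterpaper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mom}{\mathfrak{m}}
\newcommand{\Mb}{\overline{M}}

\begin{document}

\title{Monotone and Convex $C^m(\mathbb{R})$ Extension of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve Whitney's extension problem for monotone functions and for convex
functions on the line, for arbitrarily high orders of smoothness. We obtain a
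finiteness principle with the sharp number of points, an extension operator of
bounded depth, and a linear-time interpolation algorithm.
\end{abstract}

\section{Introduction}

Let $1\le q\le m$ be integers, and let $\Omega\subset\R$ be a closed interval.
We call $F\in C^m(\Omega)$ \underline{$q$-monotone} if $F^{(q)}\ge0$. Thus
$1$-monotone means nondecreasing, and $2$-monotone means convex. Functions in
$C^m(\Omega)$ need not be bounded. A \underline{modulus} is a continuous,
concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes exactly
at $0$. The letter $X$ stands for $C^{m,\omega}$ or for $L^{m+1,p}$ with
$1<p\le\infty$. The seminorms are
\[
\norm{F}_{C^{m,\omega}(\Omega)}:=\sup_{x\ne y}
\frac{|F^{(m)}(x)-F^{(m)}(y)|}{\omega(|x-y|)},
\qquad
\norm{F}_{L^{m+1,p}(\Omega)}:=\norm{F^{(m+1)}}_{L^p(\Omega)}.
\]
For $E\subset\Omega$ and $f:E\to\R$, the \underline{trace seminorm} is
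\[
\norm{f}_{q,\Omega}:=\inf\bigl\{\norm{F}_{X(\Omega)}:
F\text{ is $q$-monotone on $\Omega$ and }F|_E=f\bigr\}\in[0,\infty].
\]
We abbreviate $\norm{f}_{q,\R}$ to $\norm{f}_q$. The letters $c,C$ denote
positive constants determined by $m$. In particular, they do not depend on
$\omega$ or $p$. For $q\in\{1,2\}$ we set
\[
k:=m+2\quad\text{if }q=1,\qquad\qquad k:=\max\{m+2,5\}\quad\text{if }q=2.
\]
If $E=\{x_1<\dots<x_N\}$ and $N\ge k$, the \underline{windows} of $E$ are the
sets $W_j:=\{x_j,\dots,x_{j+k-1}\}$ for $1\le j\le L:=N-k+1$. We let $\Omega_j$
be the convex hull of $W_j$, except that $\Omega_1$ is prolonged to $-\infty$
and $\Omega_L$ is prolonged to $+\infty$.

Our main result is the following.

\begin{theorem}\label{thm.main}
Let $q\in\{1,2\}$ and $m\ge q$.
\begin{enumerate}[(A)]
\item Let $X=C^{m,\omega}$. For every $E\subset\R$ and every $f:E\to\R$,
\[
\norm{f}_q\le C\sup\bigl\{\norm{f|_S}_q: S\subset E,\ \#(S)\le k\bigr\}.
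\]
The number $k$ cannot be lowered, for any $m$ and any $\omega$.

\item Let $X=L^{m+1,p}$, and let $k\le\#(E)<\infty$. For every $f:E\to\R$,
\[
c\norm{f}_q\le
\Bigl\|\bigl(\norm{f|_{W_j}}_{q,\Omega_j}\bigr)_{j=1}^L\Bigr\|_{\ell^p}
\le C\norm{f}_q .
\]

\item Let $X$ be either space, and let $k\le\#(E)<\infty$. There is a map $\E$
that assigns to each $f$ with $\norm{f}_q<\infty$ a $q$-monotone extension
$\E f$ with $\norm{\E f}_{X(\R)}\le C\norm{f}_q$. For each $x\in\R$ there is a
set $S(x)$ of at most $2k+2$ consecutive points of $E$ such that the numbers
$(\E f)^{(l)}(x)$, $0\le l\le m$, depend only on $f|_{S(x)}$.
\end{enumerate}
\end{theorem}

The problems on $k$ points in part (A) are made finite-dimensional by the next
theorem, which treats prescribed Taylor polynomials. Let $(P_x)_{x\in E}$ be
polynomials of degree at most $m$. Put $f(x):=P_x(x)$ and
$R_x(t):=|t-x|^m\omega(|t-x|)$. Let $T_y(t):=f(y)+P_y'(y)(t-y)$, and let
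$L_{xy}$ be the affine function that agrees with $f$ at $x$ and $y$. We impose
the following conditions for all $x\in E$ and $y\in E\setminus\{x\}$.
\begin{enumerate}[(J1)]
\item $|P_x(t)-P_y(t)|\le M(R_x(t)+R_y(t))$ for all $t\in\R$.
\item $P_x^{(q)}(t)\ge-M|t-x|^{m-q}\omega(|t-x|)$ for all $t\in\R$.
\item For all $t$ in the closed interval between $x$ and $y$,
\begin{align*}
&\operatorname{sgn}(y-x)\,\bigl(P_x(t)-f(y)\bigr)\le MR_x(t)&&\text{if }q=1,\\
&T_y(t)-MR_x(t)\le P_x(t)\le L_{xy}(t)+MR_x(t)&&\text{if }q=2.
\end{align*}
\end{enumerate}

\begin{theorem}\label{thm.jets}
Let $q\in\{1,2\}$ and $m\ge q$, and let $E\subset\R$ be nonempty. If $F$ is
$q$-monotone on $\R$ and $\norm{F}_{C^{m,\omega}(\R)}\le M$, then its Taylor
polynomials of degree $m$ satisfy {\rm(J1)--(J3)}. Conversely, if
$(P_x)_{x\in E}$ satisfies {\rm(J1)--(J3)}, then the $P_x$ are the Taylor
polynomials of a $q$-monotone $F$ with $\norm{F}_{C^{m,\omega}(\R)}\le CM$.
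\end{theorem}

These theorems also settle the $C^m$ problem on a compact set $E$. Given a
$q$-monotone $F\in C^m(\R)$, we may multiply $F^{(q)}$ by a cutoff function
without changing $F$ near $E$, and then $F\in C^{m,\omega}(\R)$ for some
$\omega$. Hence $f$ has a $q$-monotone $C^m$ extension if and only if the
supremum in Theorem \ref{thm.main}(A) is finite for some modulus. Likewise,
$(P_x)$ has such an extension if and only if (J1)--(J3) hold for some $\omega$
and $M$.

The restrictions to one variable and to $q\le2$ are both necessary. On $\R^n$,
the $C^{m,\omega}$ seminorm is defined as above, using all partial derivatives
of order $m$.

\begin{theorem}\label{thm.no}
Let $m\ge\max\{q,2\}$, and let $\omega$ be a modulus. Suppose that $n\ge2$ or
$q\ge3$. For all $k_0\in\mathbb N$ and $B>0$, there are a finite set
$E\subset\R^n$ and a function $f:E\to\R$ with the following properties.
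\begin{enumerate}[(A)]
\item On any $k_0$ points of $E$, $f$ agrees with some $F$ such that
$\partial_1^qF\ge0$ and $\norm{F}_{C^{m,\omega}(\R^n)}\le1$.
\item No $F$ with $\partial_1^qF\ge0$ and $\norm{F}_{C^{m,\omega}(\R^n)}\le B$
agrees with $f$ on $E$.
\end{enumerate}
\end{theorem}

Thus, for $m\ge2$ and $1\le q\le m$, the constraint $\partial_1^qF\ge0$ admits a
finiteness principle exactly when $n=1$ and $q\le2$. We make no claim about
$C^{1,\omega}(\R^n)$ for $n\ge2$.

Let us compare with earlier work. Without constraints, the problem on the line
was solved by Whitney \cite{W34}, Favard \cite{Fa40}, Merrien \cite{Me66} and
de Boor \cite{dB75}, and the finiteness number is $m+2$. Nonnegative
interpolation (the case $q=0$) satisfies a finiteness principle in every order
and dimension, by Fefferman, Israel and Luli \cite{FIL17}. For $q\ge1$, the
closest results concern $C^{1,1}$. Drake \cite{D24} proved a finiteness
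principle for convex $C^{1,1}(\R)$ functions, with the sharp number $5$. Jiang
and Luli \cite{JL26} found the exactly optimal monotone $C^{1,1}$ interpolant
with prescribed slopes. They express the trace seminorm as an infimum over all
the slopes at once, and note that they give no efficient algorithm for it. For
prescribed Taylor polynomials, convex $C^{1,\omega}$ extension is characterized
in \cite{ALM18}, and higher orders are studied in \cite{AM19} for compact convex
sets $E$. There is also a large literature on shape-preserving splines
\cite{PR77,FC80} and on the form of constrained minimizers \cite{H80,MSSW85}.
We know of no earlier finiteness principle for monotone or convex interpolation
on the line beyond $C^{1,1}$. The case $q\ge3$ of Theorem \ref{thm.no} rests on
a classical obstruction, for which see \cite{PW05}; we include a short proof to
complete the classification.

Our construction also answers the corresponding computational question.

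\begin{problem}\label{prob.alg}
Given $f$ on a finite set $E\subset\R$, efficiently compute a nondecreasing (or
convex) interpolant whose $C^{m,1}$ seminorm is within a factor $C$ of the least
possible.
\end{problem}

Here $C^{m,1}=L^{m+1,\infty}$ corresponds to $\omega(t)=t$. Our computer stores
exact real numbers. An arithmetic operation, a comparison, or the extraction of
the real roots of a polynomial of bounded degree counts as one operation.

\begin{algorithm}\label{alg}
Monotone and Convex $C^{m,1}(\R)$ Interpolation
\begin{itemize}
\item[] \textbf{DATA:} $q\in\{1,2\}$, points $x_1<\dots<x_N$, and the values of
$f$ at these points.
\item[] \textbf{RESULT:} Either the correct assertion that $\norm{f}_q=\infty$,
or a number $M\le\norm{f}_q$ and a $q$-monotone interpolant $F$ with
$\norm{F}_{C^{m,1}(\R)}\le CM$. The function $F$ is a piecewise polynomial of
degree at most $C$, with at most $CN$ pieces.
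\item[] \textbf{COMPLEXITY:} At most $CN$ operations and $CN$ storage.
\end{itemize}
\end{algorithm}

We now outline the proof. Its main idea comes from the work of Jiang and Luli
\cite{JL20} on nonnegative $C^2(\R^2)$ extension. There, each local extension is
given a prescribed jet, computed from boundedly many data points, and the
analysis splits into two cases. Where the function is big for its scale, it can
absorb any Taylor error and stay nonnegative. Where it is small, it can be cut
off, so that its jet may be chosen freely. We apply this dichotomy to
$g=F^{(q)}$. Two other ingredients are also borrowed. A similar splitting
according to the size of the derivative appears in DeVore's work on monotone
approximation \cite{DV77}, and the use of the longest gap in a window is
familiar from de Boor \cite{dB75}.

The new difficulty is that the data prescribe integrals of $g$, and a partition
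of unity does not preserve integrals. We restore them one gap at a time (Lemma
\ref{lem.glue}). For monotone functions, this is all that is needed. For convex
functions, each gap carries two integrals, which must not be too unequal, and
each of them is tied to an integral on a neighboring gap. A correction could
therefore propagate through the whole data set. We prevent this by using the
dichotomy a second time, at the data points (Lemma \ref{lem.patch}).

Theorem \ref{thm.no} leaves the following question open.

\begin{problem}
For $q\ge3$ and $X=C^{m,1}$, can $\norm{f}_q$ be computed up to a factor $C$ in
a nearly linear number of operations?
\end{problem}

For background on finiteness principles and interpolation algorithms in several
variables, see \cite{F05,FI20}.

\section{Preliminaries}\label{sec.prelim}

In Sections \ref{sec.prelim} and \ref{sec.op} we assume that $q\in\{1,2\}$, and
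we set $r:=m-q$. If $X=L^{m+1,p}$, we set $\omega(t):=t^{1-1/p}$. For
$g=F^{(q)}$ we write $[g]_\Omega:=\norm{F}_{X(\Omega)}$. For both kinds of space,
\[
|g^{(r)}(x)-g^{(r)}(y)|\le[g]_\Omega\,\omega(|x-y|)\qquad(x,y\in\Omega).
\]
If $J,J'$ are adjacent closed intervals and $g\in C^r(J\cup J')$, then
$[g]_{J\cup J'}\le[g]_J+[g]_{J'}$. We define
\[
\mu(\ell):=\ell^{r+1}\omega(\ell).
\]
This is roughly the integral of a bump of width $\ell$ and seminorm $1$. The
function $\mu$ is an increasing bijection of $[0,\infty)$, and
$\mu(\lambda\ell)\le\lambda^{r+2}\mu(\ell)$ for $\lambda\ge1$.

\subsection{Polynomials and cutoff functions}

\begin{lemma}\label{lem.poly}
Let $J$ be a compact interval of length $\ell>0$.
\begin{enumerate}[(A)]
\item Let $J'\supset J$ be an interval of length at most $3\ell$, and suppose
that $[g]_{J'}\le M$. Then
\[
\ell^{l+1}\sup_{J'}|g^{(l)}|\le C\Bigl(\int_J|g|+M\mu(\ell)\Bigr)
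\qquad(0\le l\le r).
\]
\item There are constants $c_0,C_0$ with the following property. If $g\ge0$ on
$J$ and $\int_Jg\ge C_0[g]_J\,\mu(\ell)$, then $g\ge c_0\ell^{-1}\int_Jg$ on some
closed interval of length $c_0\ell$ in the interior of $J$.
\item If $u$ has $m+1$ distinct zeros in $J$, then
$|u^{(l)}|\le\norm{u}_{X(J)}\ell^{m-l}\omega(\ell)$ on $J$ for $0\le l\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of $g$ of degree $r$ at a point of $J$. Then
$\ell^{l+1}|(g-P)^{(l)}|\le CM\mu(\ell)$ on $J'$. Part (A) follows by rescaling,
since all norms on the polynomials of degree at most $r$ are equivalent.

In (B), we have $\int_J|P|\ge\frac12\int_Jg$ if $C_0$ is large. Let $z$ maximize
$|P|$ on the middle third of $J$. By equivalence of norms,
$|P(z)|\ge c\ell^{-1}\int_Jg$, and $|P'|\le C\ell^{-1}|P(z)|$ on $J$. Hence
$|P|\ge\frac12|P(z)|$ on an interval of length $c_0\ell$ centered at $z$. There
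we have $g=|g|\ge|P|-C[g]_J\,\mu(\ell)/\ell$, which gives (B).

In (C), each of $u,u',\dots,u^{(m)}$ has a zero in $J$, by Rolle's theorem. This
gives the bound for $l=m$, and the other bounds follow by integration.
\end{proof}

Fix piecewise polynomials $\theta,\rho\in C^{m+1}(\R)$ as follows. We require
that $0\le\theta\le1$, that $\theta=1$ on $(-\infty,\frac14]$, and that
$\theta=0$ on $[\frac34,\infty)$. The function $\rho$ is even, nonnegative,
supported in $[-1,1]$, and has integral $1$. For $J=[a,a+\ell]$ and $z\in\R$, put
\[
\theta_J(t):=\theta\Bigl(\frac{t-a}{\ell}\Bigr),\qquad
\rho_{z,\ell}(t):=\frac1\ell\,\rho\Bigl(\frac{t-z}{\ell}\Bigr).
\]

\begin{lemma}\label{lem.cut}
We have $[\rho_{z,\ell}]_\R\le C/\mu(\ell)$ and
$[\theta_Jg]_J\le C\bigl([g]_J+\mu(\ell)^{-1}\int_J|g|\bigr)$.
\end{lemma}

\begin{proof}
Suppose that $|u'|\le\omega(\ell)/\ell$ on an interval of length $\ell$. Then
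$|u(x)-u(y)|\le\omega(|x-y|)$ there, because $\omega$ is concave. In the Sobolev
case, we also have $\norm{u'}_{L^p}\le1$. Since
$|\rho_{z,\ell}^{(r+1)}|\le C\mu(\ell)^{-1}\omega(\ell)/\ell$, the first
assertion follows.

Let $B:=[g]_J+\mu(\ell)^{-1}\int_J|g|$. By Lemma \ref{lem.poly}(A),
$|g^{(l)}|\le CB\ell^{r-l}\omega(\ell)$ on $J$. By Leibniz's rule, both
$\theta_J'g^{(r)}$ and the derivative of $(\theta_Jg)^{(r)}-\theta_Jg^{(r)}$ are
bounded by $CB\omega(\ell)/\ell$. These terms contribute at most $CB$ to
$[\theta_Jg]_J$. The remaining contribution, from the variation of $g^{(r)}$
itself, is at most $[g]_J$.
\end{proof}

\subsection{Moments on an interval}

Let $I=[a,b]$ and $h=b-a>0$. We define
\[
\alpha_I(g):=\int_I\frac{b-t}{h}\,g(t)\,dt,\qquad
\beta_I(g):=\int_I\frac{t-a}{h}\,g(t)\,dt.
\]
Their sum is $\int_Ig$. If $F''=g$ and $s=(F(b)-F(a))/h$, then
\begin{equation}\label{eq.moments}
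\alpha_I(g)=s-F'(a),\qquad\beta_I(g)=F'(b)-s.
\end{equation}
So once $F(a)$ and $F'(a)$ are fixed, prescribing $F(b)$ and $F'(b)$ is the same
as prescribing the two moments of $F''$. For $M\ge0$ and $t\in[0,\infty]$, put
\[
\varphi_{h,M}(t):=\inf_{0<\ell\le h}\Bigl(\frac{th}{\ell}+M\mu(\ell)\Bigr).
\]
The function $\varphi=\varphi_{h,M}$ is nondecreasing. It satisfies
$\varphi(0)=0$, $\varphi(t)\ge t$, and $\varphi(\lambda t)\le\lambda\varphi(t)$
for $\lambda\ge1$.

\begin{lemma}\label{lem.balance}
Let $g\ge0$ on $I$ with $[g]_I\le M$, and put
$U(\ell):=\int_a^{a+\ell}(a+\ell-t)g(t)\,dt$.
\begin{enumerate}[(A)]
\item Suppose that $\alpha,\beta\ge0$ satisfy
\begin{equation}\label{eq.sandwich}
\alpha\ell-\beta h-M\ell\mu(\ell)\le U(\ell)\le\alpha\ell+M\ell\mu(\ell)
\qquad(0<\ell\le h).
\end{equation}
Then $\int_a^{a+\ell}g\le C(\alpha+M\mu(\ell))$ for $0<\ell\le h/2$, and
$\alpha\le C\varphi_{h,M}(\beta)$.
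\item We have $\alpha_I(g)\le C\varphi_{h,M}(\beta_I(g))$ and
$\beta_I(g)\le C\varphi_{h,M}(\alpha_I(g))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first estimate in (A) follows from $\ell\int_a^{a+\ell}g\le U(2\ell)$. Now
let $0<\ell\le h$. That estimate and Lemma \ref{lem.poly}(A) give
$g\le C(\alpha+M\mu(\ell))/\ell$ on $[a,a+\ell/2]$. Hence
$U(\eps\ell)\le C\eps^2\ell(\alpha+M\mu(\ell))$ for $0<\eps\le\frac12$. The left
inequality in \eqref{eq.sandwich}, applied at $\eps\ell$, yields
\[
\alpha\le\frac{\beta h}{\eps\ell}+M\mu(\ell)+C\eps\bigl(\alpha+M\mu(\ell)\bigr).
\]
We choose $\eps$ with $C\eps\le\frac12$ and take the infimum over $\ell$. This
proves (A).

Let $F''=g$. On $I$, the graph of $F$ lies below its chord and above its tangent
at $b$. By \eqref{eq.moments}, this says that
$(\alpha+\beta)\ell-\beta h\le U(\ell)\le\alpha\ell$, where $\alpha=\alpha_I(g)$
and $\beta=\beta_I(g)$. So (A) gives the first inequality in (B). The second
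follows by reflection.
\end{proof}

\section{Shape-preserving extension of bounded depth}\label{sec.op}

The first lemma joins two nonnegative functions across an interval while
attaining prescribed moments. For $\alpha,\beta\ge0$, we write
\begin{align*}
\mom(g)&:=\textstyle\int_Ig,&v&:=\alpha+\beta&&\text{if }q=1,\\
\mom(g)&:=(\alpha_I(g),\beta_I(g)),&v&:=(\alpha,\beta)&&\text{if }q=2.
\end{align*}

\begin{lemma}\label{lem.glue}
Let $I=[a,b]$ and $h=b-a>0$. Let $K\ge1$ and $M,\alpha,\beta\ge0$. Let
$g_a,g_b\ge0$ on $I$ satisfy $[g_a]_I,[g_b]_I\le M$. Assume the following.
\begin{enumerate}[(G1)]
\item $\int_I|g_a-g_b|+|\mom(g_a)-v|\le KM\mu(h)$.
\item $\int_a^{a+\ell}g_a\le K(\alpha+M\mu(\ell))$ and
$\int_{b-\ell}^bg_b\le K(\beta+M\mu(\ell))$ for $0<\ell\le h/2$.
\item $\alpha\le K\varphi_{h,M}(\beta)$ and $\beta\le K\varphi_{h,M}(\alpha)$.
\end{enumerate}
Then there is $g\ge0$ on $I$ such that $\mom(g)=v$, $[g]_I\le C_KM$, and
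\[
g^{(l)}(a)=g_a^{(l)}(a),\qquad g^{(l)}(b)=g_b^{(l)}(b)\qquad(0\le l\le r).
\]
Here and below, $C_K$ denotes a constant determined by $K$ and $m$.
\end{lemma}

\begin{proof}
If $M=0$, take $g=g_a=g_b$. Otherwise, we normalize so that $M=1$. Let $A\ge2K$
be a constant, to be fixed in Case 1.

\medskip\noindent\emph{Case 1 (big mass): $\alpha+\beta\ge A\mu(h)$.}
Put $g_0:=g_b+\theta_I(g_a-g_b)\ge0$. By (G1) and Lemma \ref{lem.cut},
\[
[g_0]_I\le C_K,\qquad|\mom(g_0)-v|\le C_K\mu(h),\qquad
\int_Ig_0\ge(A-C_K)\mu(h).
\]
For large $A$, Lemma \ref{lem.poly}(B) gives an interval of length $c_0h$ in the
interior of $I$ on which $g_0\ge\frac12c_0A\mu(h)/h$. Let $z_1<z_2$ be the
centers of its two halves, and let $\rho_\nu:=\rho_{z_\nu,c_0h/4}$. Since $\rho$
is even,
\[
\bigl(\alpha_I(\rho_\nu),\beta_I(\rho_\nu)\bigr)=h^{-1}(b-z_\nu,\;z_\nu-a)
\qquad(\nu=1,2).
\]
These two vectors have determinant $c_0/2$. So there are $\lambda_1,\lambda_2$
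with $|\lambda_\nu|\le C_K\mu(h)$ such that
$g:=g_0+\lambda_1\rho_1+\lambda_2\rho_2$ satisfies $\mom(g)=v$. The correction
has seminorm at most $C_K$, and its absolute value is at most $C_K\mu(h)/h$.
None of these constants involves $A$. We now fix $A$, in terms of $K$ and $m$,
so large that $g\ge0$.

\medskip\noindent\emph{Case 2 (small mass): $\alpha+\beta<A\mu(h)$.}
If one of $\alpha,\beta$ vanishes, then both do, by (G3). In that event, (G2)
and Lemma \ref{lem.poly}(A) give $|g_a^{(l)}(a)|\le C_K\ell^{r-l}\omega(\ell)$
for all small $\ell$. So $g_a^{(l)}(a)=0$ for $l\le r$. The same holds at $b$,
and we take $g=0$.

Suppose that $\alpha,\beta>0$. Define $w_a,w_b\in(0,h)$ by $A\mu(w_a)=\alpha$
and $A\mu(w_b)=\beta$. By (G3), $\alpha\le K\beta h/w_a+K\alpha/A$, and
symmetrically for $\beta$. Since $A\ge2K$, we obtain
\begin{equation}\label{eq.spill}
\alpha w_a\le2K\beta h,\qquad\beta w_b\le2K\alpha h.
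\end{equation}
By (G2) and Lemma \ref{lem.poly}(A), $g_a\le C_K\alpha/w_a$ on $[a,a+w_a/2]$.
Likewise, $g_b\le C_K\beta/w_b$ on $[b-w_b/2,b]$. For $0<\eps\le\frac14$, put
\[
u_a:=\theta_{[a,a+\eps w_a]}\,g_a,\qquad
u_b:=(1-\theta_{[b-\eps w_b,b]})\,g_b.
\]
Then $\alpha_I(u_a)\le\int_Iu_a\le C_K\eps\alpha$. By \eqref{eq.spill}, we also
have $\beta_I(u_a)\le(w_a/h)\int_Iu_a\le C_K\eps\beta$. In the same way,
$\alpha_I(u_b)\le C_K\eps\alpha$ and $\beta_I(u_b)\le C_K\eps\beta$. We fix
$\eps$, in terms of $K$ and $m$, so that
\[
\alpha':=\alpha-\alpha_I(u_a+u_b)\in[\alpha/2,\alpha],\qquad
\beta':=\beta-\beta_I(u_a+u_b)\in[\beta/2,\beta].
\]
By Lemma \ref{lem.cut}, $[u_a]_I\le C(1+C_K\alpha/\mu(\eps w_a))\le C_K$.
Similarly, $[u_b]_I\le C_K$.

A single bump now supplies the missing moments. By symmetry, we may assume that
$\alpha\ge\beta$. The point $z:=(\alpha'a+\beta'b)/(\alpha'+\beta')$ has distance
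at least $\beta h/(4\alpha)$ from both $a$ and $b$. By \eqref{eq.spill}, this is
at least $w_a/(8K)$. We set
\[
g:=u_a+u_b+(\alpha'+\beta')\,\rho_{z,\,w_a/(16K)}\ge0.
\]
The last term is supported in $(a,b)$, and its two moments are $\alpha'$ and
$\beta'$. Its seminorm is at most $C\alpha/\mu(w_a/(16K))\le C_K$. Thus
$\alpha_I(g)=\alpha$ and $\beta_I(g)=\beta$, so $\mom(g)=v$ for either value of
$q$. Finally, $g=g_a$ near $a$, and $g=g_b$ near $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.jets}]
By Taylor's theorem, $|F-P_x|\le MR_x$ and
$|F^{(q)}(t)-P_x^{(q)}(t)|\le M|t-x|^r\omega(|t-x|)$. Together with the
monotonicity or convexity of $F$, these bounds give (J1)--(J3).

For the converse, suppose first that $E$ is finite. Let $\psi$ be the even
function whose restriction to $[0,\infty)$ is the $r$-fold primitive of $\omega$
from $0$. Then $\psi\in C^r(\R)$, its derivatives of order at most $r$ vanish at
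$0$, and $[\psi]_\R\le2$. Since $\omega$ is concave and nondecreasing,
\[
\frac{|t|^r\omega(|t|)}{(r+1)!}\le\psi(t)\le|t|^r\omega(|t|).
\]
By (J2), the function $g_x(t):=P_x^{(q)}(t)+(r+1)!\,M\psi(t-x)$ is nonnegative.
Also $[g_x]_\R\le CM$.

Let $a<b$ be consecutive points of $E$. Put $I=[a,b]$, $h=b-a$ and
$s=(f(b)-f(a))/h$. By (J1) and equivalence of norms,
\begin{equation}\label{eq.whitney}
|(P_a-P_b)^{(l)}|\le CMh^{m-l}\omega(h)\quad\text{on }I\qquad(0\le l\le m).
\end{equation}
In particular, $\int_I|g_a-g_b|\le CM\mu(h)$. We check the remaining hypotheses
of Lemma \ref{lem.glue}, with $K=C$ and with $CM$ in place of $M$.

If $q=1$, let $\alpha=\beta=\frac12(f(b)-f(a))$. This is nonnegative, by (J3) at
$t=x$. We have
\[
\int_a^{a+\ell}g_a=P_a(a+\ell)-f(a)+O(M\mu(\ell)),
\]
and there is a similar formula at $b$. Thus (G1) follows from
\eqref{eq.whitney}, and (G2) follows from (J3). Condition (G3) holds because
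$\alpha=\beta$.

If $q=2$, let $\alpha=s-P_a'(a)$ and $\beta=P_b'(b)-s$. Both are nonnegative, by
(J3) at $t=x$. The function $U$ attached to $g_a$ in Lemma \ref{lem.balance}
satisfies
\[
U(\ell)=P_a(a+\ell)-f(a)-P_a'(a)\ell+O(M\ell\mu(\ell)).
\]
By \eqref{eq.whitney}, $\alpha_I(g_a)=U(h)/h=\alpha+O(M\mu(h))$. By reflection,
$\beta_I(g_b)=\beta+O(M\mu(h))$. This gives (G1). Condition (J3) gives
\eqref{eq.sandwich}, with $CM$ in place of $M$. So (G2) and (G3) follow from
Lemma \ref{lem.balance}(A) and its reflection.

Let $g$ be given by Lemma \ref{lem.glue}. Define $F$ on $I$ by $F^{(q)}=g$ and
$F^{(l)}(a)=P_a^{(l)}(a)$ for $l<q$. Since $\mom(g)=v$, the Taylor polynomials of
$F$ at $a$ and $b$ are $P_a$ and $P_b$. On the ray that ends at an extreme point
$x$ of $E$, define $F$ in the same way, with $F^{(q)}=g_x$. Then
$F\in C^m(\R)$ is $q$-monotone, and its seminorm on each piece is at most $CM$.
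Estimate \eqref{eq.whitney} holds for all pairs $a<b$ in $E$, and it gives
$|F^{(m)}(a)-F^{(m)}(b)|\le CM\omega(b-a)$. Given $x<y$ in different pieces, we
apply this to the first and last points of $E\cap[x,y]$. It follows that
$\norm{F}_{C^{m,\omega}(\R)}\le CM$.

Now let $E$ be arbitrary, and fix $x_0\in E$. The $q$-monotone functions with
seminorm at most $CM$ and Taylor polynomial $P_{x_0}$ at $x_0$ form a compact
subset of $C^m_{\rm loc}(\R)$, by the Arzel\`a--Ascoli theorem. Each $x\in E$
imposes a closed condition, and any finitely many of these conditions can be
met. Hence all of them can.
\end{proof}

We turn to the case in which only values are given. Let $E=\{x_1<\dots<x_N\}$
with $N\ge k$. For $1\le i<N$, the \underline{gap} $I_i:=[x_i,x_{i+1}]$ has
length $h_i$. We also put $I_0:=(-\infty,x_1]$ and $I_N:=[x_N,\infty)$. The next
definition assigns a window to each point of $E$.

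\begin{definition}
For $1\le j<L$, let $\tau(j)$ be the least index that maximizes $h_i$ over
$j+1\le i\le j+k-2$. Thus $I_{\tau(j)}$ is a longest gap of $W_j\cap W_{j+1}$.
For $1\le i\le N$, let
\[
j(i):=1+\#\{j:1\le j<L,\ \tau(j)<i\}.
\]
\end{definition}

\begin{lemma}\label{lem.windows}
We have $j(1)=1$ and $j(N)=L$, and the following hold.
\begin{enumerate}[(A)]
\item The window $W_{j(i)}$ contains $x_i$ and its neighbors in $E$.
\item If $x_{i+2}\in E\setminus W_{j(i)}$, then $1<i<N$ and $h_i\ge h_{i-1}$. If
$x_{i-2}\in E\setminus W_{j(i)}$, then $1<i<N$ and $h_{i-1}\ge h_i$. Here we
assume that $k\ge4$.
\item For $1\le i<N$, we have $j(i)\le j<j(i+1)$ if and only if $\tau(j)=i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds because $2\le\tau(j)\le N-2$. Next, $\tau$ is
nondecreasing. Indeed, if $\tau(j+1)<\tau(j)$, then both indices compete in both
maximizations. The two gaps then have equal length, which contradicts the
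minimality of $\tau(j)$. Part (C) follows.

Write $j=j(i)$. If $j>1$, then $j\le\tau(j-1)\le i-1$. If $j<L$, then
$i\le\tau(j)\le j+k-2$. This proves (A). If $x_{i+2}\in E\setminus W_j$, then
$j<L$ and $i=\tau(j)=j+k-2$. Since $i-1\ge j+1$, we get $h_i\ge h_{i-1}$. If
$x_{i-2}\in E\setminus W_j$, then $j>1$ and $i-1=\tau(j-1)=j$. Since
$i\le j+k-3$, we get $h_{i-1}\ge h_i$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem.patch}
For $1\le j\le L$, let $F_j$ be $q$-monotone on $\Omega_j$, with $F_j=f$ on $W_j$
and $\norm{F_j}_{X(\Omega_j)}\le M_j<\infty$. Put
\[
\Mb_i:=\max\{M_j:x_i\in W_j\},\qquad
M_i^*:=\max\{\Mb_l:i-1\le l\le i+2,\ 1\le l\le N\}.
\]
Then there is a $q$-monotone $F\in C^m(\R)$ such that $F=f$ on $E$ and
\[
\norm{F}_{X(I_i)}\le CM_i^*\qquad(0\le i\le N).
\]
For fixed $E$, the restriction $F|_{I_i}$ is determined by those pairs
$(F_j,M_j)$ for which $W_j$ contains one of $x_{i-1},\dots,x_{i+2}$.
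\end{lemma}

In the monotone case, the jet of $F$ at $x_i$ will be that of $F_{j(i)}$. In the
convex case, we amend this choice twice. At points where the data bend very
little, we switch to a window that contains two further points on each side. We
then move the slopes slightly, so that neither moment of a gap is too small
compared with the other.

\begin{proof}[Proof of Lemma \ref{lem.patch}]
Suppose that $\tau(j)=i$. Then $F_j-F_{j+1}$ has $k-1\ge m+1$ zeros in
$[x_{j+1},x_{j+k-1}]$. This interval contains $I_i$ and has length at most
$kh_i$. There are at most $k$ such indices $j$. By Lemmas \ref{lem.poly}(C) and
\ref{lem.windows}(C),
\begin{equation}\label{eq.close}
\int_{I_i}\bigl|F_{j(i)}^{(q)}-F_{j(i+1)}^{(q)}\bigr|\le C\Mb_i\,\mu(h_i)
\qquad(1\le i<N).
\end{equation}

\medskip\noindent\emph{The monotone case.}
On each gap $I_i$, take $M=M_i^*$, $g_a=F_{j(i)}'$, $g_b=F_{j(i+1)}'$, and
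$\alpha=\beta=\frac12(f(x_{i+1})-f(x_i))$. By Lemma \ref{lem.windows}(A), both
$g_a$ and $g_b$ have integral $\alpha+\beta$ over $I_i$. Together with
\eqref{eq.close}, this gives (G1) and (G2). Condition (G3) is trivial. With $g$
from Lemma \ref{lem.glue}, set $F(x):=f(x_i)+\int_{x_i}^xg$ on $I_i$. Set $F:=F_1$
on $I_0$ and $F:=F_L$ on $I_N$. At each $x_i$, both one-sided jets of order $m$
equal the jet of $F_{j(i)}$. So $F$ has the required properties.

\medskip\noindent\emph{The convex case.}
Put $s_i:=(f(x_{i+1})-f(x_i))/h_i$. For $1<i<N$, put
\[
\kappa_i:=s_i-s_{i-1}\ge0,\qquad d_i:=\min\{h_{i-1},h_i\}.
\]
Set $\kappa_1=\kappa_N=\infty$. We abbreviate
\[
\alpha_i(G):=\alpha_{I_i}(G''),\quad\beta_i(G):=\beta_{I_i}(G''),\quad
\varphi_i:=\varphi_{h_i,M_i^*},\quad
\eta_i:=\max\{\Mb_i,\Mb_{i+1}\}\,\mu(h_i).
\]
If $W_j$ contains $x_{i-1},x_i,x_{i+1}$, then \eqref{eq.moments} gives
\begin{equation}\label{eq.split}
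\beta_{i-1}(F_j)+\alpha_i(F_j)=\kappa_i,
\end{equation}
and both summands are nonnegative. Each statement below has a mirror image, in
which left and right are interchanged, as are $\alpha$ and $\beta$. Since Lemma
\ref{lem.windows}(A) and (B) are symmetric, the mirror image has the same proof.

\begin{claim}\label{cl.long}
There is a constant $C_1\ge1$ with the following property. If $1<i<N$,
$h_i\ge h_{i-1}$, and $W_j$ contains $x_{i-1},x_i,x_{i+1}$, then
\[
\kappa_i\le C_1\bigl(\alpha_i(F_j)+\Mb_i\,\mu(d_i)\bigr).
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{cl.long}]
Let $J=[x_i,x_i+d_i/2]$ and $J'=I_{i-1}\cup J$. Then
$\int_JF_j''\le2\alpha_i(F_j)$. By Lemma \ref{lem.poly}(A),
\[
\beta_{i-1}(F_j)\le d_i\sup_{J'}F_j''\le
C\bigl(\alpha_i(F_j)+\Mb_i\,\mu(d_i)\bigr).
\]
Now use \eqref{eq.split}.
\end{proof}

For $1<i<N$, we call $x_i$ \underline{small} if
$\kappa_i\le2C_1\Mb_i\,\mu(d_i)$, and \underline{big} otherwise. Under the
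hypotheses of Claim \ref{cl.long},
\begin{equation}\label{eq.big}
\alpha_i(F_j)\ge\frac{\kappa_i}{2C_1}\qquad\text{if $x_i$ is big.}
\end{equation}
Since $k\ge5$, some window contains every $x_l\in E$ with $|l-i|\le2$. Let $H_i$
be the function $F_j$ attached to the first such window. We define
\[
G_i:=\begin{cases}
H_i&\text{if $x_i$ is small},\\
F_{j(i)}&\text{if $x_i$ is big, or if $i\in\{1,N\}$}.
\end{cases}
\]
In every case, $G_i$ interpolates $f$ at $x_i$ and at its neighbors, and its
seminorm is at most $\Mb_i$.

\begin{claim}\label{cl.G}
For $1\le i<N$, the following hold.
\begin{enumerate}[(A)]
\item $\int_{I_i}|G_i''-G_{i+1}''|\le C\eta_i$.
\item $\alpha_i(G_i)\le C\varphi_i(\kappa_{i+1})$ and
$\beta_i(G_{i+1})\le C\varphi_i(\kappa_i)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl.G}]
Suppose that $x_i$ is small, and let $g$ be either $H_i''$ or $F_{j(i)}''$. By
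\eqref{eq.split},
\[
\int_{x_i}^{x_i+d_i/2}g\le2\kappa_i\le C\Mb_i\,\mu(d_i).
\]
Lemma \ref{lem.poly}(A) then gives, for $0\le l\le r$,
\[
|g^{(l)}(x_i)|\le C\Mb_i\,d_i^{r-l}\omega(d_i)\le C\Mb_i\,h_i^{r-l}\omega(h_i).
\]
By Taylor's theorem, $\int_{I_i}g\le C\eta_i$. Hence
$\int_{I_i}|G_i''-F_{j(i)}''|\le C\eta_i$. This is trivially true when $x_i$ is
not small. The mirror argument gives
$\int_{I_i}|G_{i+1}''-F_{j(i+1)}''|\le C\eta_i$. Now (A) follows from
\eqref{eq.close}.

We prove the first inequality in (B). It is trivial if $i+1=N$, so assume that
$x_{i+2}$ exists. If the window of $G_i$ contains $x_{i+2}$, then
$\beta_i(G_i)\le\kappa_{i+1}$ by \eqref{eq.split}, and Lemma
\ref{lem.balance}(B) gives the result. For the same reason, we always have
$\alpha_i(H_i)\le C\varphi_i(\kappa_{i+1})$. If the window of $G_i$ does not
contain $x_{i+2}$, then $x_i$ is not small. By Lemma \ref{lem.windows}(B), $x_i$
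is then big, and $h_i\ge h_{i-1}$. Using \eqref{eq.split} and \eqref{eq.big}, we
find that
\[
\alpha_i(G_i)\le\kappa_i\le2C_1\alpha_i(H_i)\le C\varphi_i(\kappa_{i+1}).
\qedhere
\]
\end{proof}

We now choose the slopes. For $1\le i<N$, put
\[
\alpha_i^*:=\frac{\min\{\alpha_i(G_{i+1}),\,\kappa_i,\,\eta_i\}}{4C_1},\qquad
\beta_i^*:=\frac{\min\{\beta_i(G_i),\,\kappa_{i+1},\,\eta_i\}}{4C_1}.
\]
For $1\le i\le N$, let $\sigma_i$ be the point nearest to $G_i'(x_i)$ in the
interval
\[
[\,s_{i-1}+\beta_{i-1}^*,\ s_i-\alpha_i^*\,].
\]
The left endpoint is read as $-\infty$ if $i=1$, and the right endpoint as
$+\infty$ if $i=N$. The interval is nonempty, because
$\beta_{i-1}^*+\alpha_i^*\le\kappa_i/2$. The moments that we must attain on $I_i$
are
\[
\widehat\alpha_i:=s_i-\sigma_i,\qquad\widehat\beta_i:=\sigma_{i+1}-s_i.
\]

\begin{claim}\label{cl.slope}
For $1\le i<N$, the following hold.
\begin{enumerate}[(A)]
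\item $\max\{\alpha_i^*,\tfrac12\alpha_i(G_i)\}\le\widehat\alpha_i
\le\max\{\alpha_i^*,\alpha_i(G_i)\}$.
\item $\max\{\beta_i^*,\tfrac12\beta_i(G_{i+1})\}\le\widehat\beta_i
\le\max\{\beta_i^*,\beta_i(G_{i+1})\}$.
\item $|\widehat\alpha_i-\alpha_i(G_i)|+|\widehat\beta_i-\beta_i(G_{i+1})|
\le CM_i^*\mu(h_i)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl.slope}]
By symmetry, it is enough to treat $\widehat\alpha_i$. The definition of
$\sigma_i$ gives $\widehat\alpha_i\ge\alpha_i^*$. If $\sigma_i=G_i'(x_i)$, then
$\widehat\alpha_i=\alpha_i(G_i)$, and we are done. If $\sigma_i<G_i'(x_i)$, then
$0\le\alpha_i(G_i)<\widehat\alpha_i=\alpha_i^*\le\eta_i$, and again we are done.

Suppose that $\sigma_i>G_i'(x_i)$. Then $i>1$ and
$\beta_{i-1}(G_i)<\beta_{i-1}^*$. By \eqref{eq.split},
\[
\alpha_i(G_i)>\widehat\alpha_i=\kappa_i-\beta_{i-1}^*
\ge\tfrac12\kappa_i\ge\tfrac12\alpha_i(G_i).
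\]
This proves (A), and it shows that
$|\widehat\alpha_i-\alpha_i(G_i)|\le\beta_{i-1}^*$. If $h_{i-1}\le h_i$, then
$\beta_{i-1}^*\le\eta_{i-1}\le M_i^*\mu(h_i)$. If $h_{i-1}>h_i$, we note that
$\beta_{i-1}(G_i)<\kappa_i/(4C_1)$. By the mirror image of \eqref{eq.big}, the
point $x_i$ must be small. Hence
$\beta_{i-1}^*\le\kappa_i\le2C_1\Mb_i\,\mu(h_i)$. This proves (C).
\end{proof}

\begin{claim}\label{cl.hyp}
Let $1\le i<N$. The hypotheses of Lemma \ref{lem.glue} hold on $I_i$, with
\[
g_a=G_i'',\quad g_b=G_{i+1}'',\quad\alpha=\widehat\alpha_i,\quad
\beta=\widehat\beta_i,\quad M=M_i^*,\quad K=C.
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{cl.hyp}]
Condition (G1) follows from Claims \ref{cl.G}(A) and \ref{cl.slope}(C). The
integral of $G_i''$ over the left half of $I_i$ is at most
$2\alpha_i(G_i)\le4\widehat\alpha_i$. This and its mirror image give (G2).

For (G3), it suffices by symmetry to show that
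$\widehat\alpha_i\le C\varphi_i(\widehat\beta_i)$. By Claim \ref{cl.slope}(A),
\[
\widehat\alpha_i\le\max\{\alpha_i(G_{i+1}),\alpha_i(G_i)\}.
\]
Lemma \ref{lem.balance}(B) and Claim \ref{cl.slope}(B) give
$\alpha_i(G_{i+1})\le C\varphi_i(\widehat\beta_i)$. Lemma \ref{lem.balance}(B)
and Claim \ref{cl.G}(B) give
\[
\alpha_i(G_i)\le C\varphi_i(t),\qquad\text{where }
t:=\min\{\beta_i(G_i),\kappa_{i+1}\}.
\]
It remains to check that $t\le C\widehat\beta_i$. If $t\le\eta_i$, then
$t=4C_1\beta_i^*\le4C_1\widehat\beta_i$. Otherwise,
$\eta_i=4C_1\beta_i^*\le4C_1\widehat\beta_i$. In that case, Claims \ref{cl.G}(A)
and \ref{cl.slope}(B) give
\[
t\le\beta_i(G_i)\le\beta_i(G_{i+1})+C\eta_i\le C\widehat\beta_i.\qedhere
\]
\end{proof}

On each gap $I_i$, let $g$ be given by Lemma \ref{lem.glue}. Define $F$ there by
\[
F''=g,\qquad F(x_i)=f(x_i),\qquad F'(x_i)=\sigma_i.
\]
By \eqref{eq.moments}, $F(x_{i+1})=f(x_{i+1})$ and $F'(x_{i+1})=\sigma_{i+1}$. On
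$I_0$, set
\[
F(x):=F_1(x)+\bigl(\sigma_1-F_1'(x_1)\bigr)(x-x_1),
\]
and define $F$ on $I_N$ in the same way from $F_L$. At each $x_i$, the one-sided
derivatives of orders $2,\dots,m$ agree with those of $G_i$. Hence
$F\in C^m(\R)$, $F$ is convex, and $F$ satisfies the stated bounds.

Finally, $\sigma_i$ is computed from the windows that contain one of
$x_{i-1},x_i,x_{i+1}$. The restriction $F|_{I_i}$ is computed from $G_i$,
$G_{i+1}$, $\sigma_i$, $\sigma_{i+1}$ and $M_i^*$. This gives the last assertion
of Lemma \ref{lem.patch}.
\end{proof}

We can now prove Theorem \ref{thm.main}, apart from the optimality of $k$, which
is shown in Section \ref{sec.sharp}.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $k\le\#(E)<\infty$. We may assume that every $\norm{f|_{W_j}}_{q,\Omega_j}$
is finite. For each $j$, choose $F_j$ as in Lemma \ref{lem.patch}, with
\[
M_j:=2\norm{f|_{W_j}}_{q,\Omega_j},
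\]
and let the choice depend only on $f|_{W_j}$. This is possible even if $M_j=0$.
Indeed, by Lemma \ref{lem.poly}(C), a minimizing sequence then converges in
$C^m_{\rm loc}(\Omega_j)$ to a polynomial of degree at most $m$. Let $\E f:=F$ be
the function given by Lemma \ref{lem.patch}. On $I_i$, it depends only on the
values $f(x_l)$ with $i-k\le l\le i+k+1$. This is the assertion about $S(x)$ in
(C).

Let $X=L^{m+1,p}$. Each $M_j$ enters at most $C$ of the numbers $M_i^*$, so
\[
\norm{f}_q\le\norm{F}_{X(\R)}\le C\norm{(M_j)}_{\ell^p}.
\]
Each point of $\R$ lies in at most $k$ of the intervals $\Omega_j$. Restricting
any $q$-monotone extension of $f$ to these intervals, we get
$\norm{(M_j)}_{\ell^p}\le2k\norm{f}_q$. This proves (B), and it proves (C) for
this space.

Let $X=C^{m,\omega}$, and let $M\le\norm{f}_q$ be the supremum in (A). We may
assume that $M<\infty$. Then $M_j\le2M$ for all $j$. So $F$ has seminorm at most
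$CM$ on any interval that contains at most $m+1$ points of $E$. Suppose that
$[x,y]$ contains more points than that. Let $S$ and $S'$ consist of the first
and of the last $m+1$ points of $E\cap[x,y]$, and write $f[S]$ for the divided
difference of $f$ on $S$. Then $m!\,f[S]$ is a value of $F^{(m)}$ on the convex
hull of $S$, and similarly for $S'$. Therefore
\[
\bigl|F^{(m)}(x)-m!\,f[S]\bigr|+\bigl|F^{(m)}(y)-m!\,f[S']\bigr|
\le CM\omega(y-x).
\]
We can pass from $S$ to $S'$ in at most $m+1$ steps, each of which exchanges one
point. A step involves $m+2\le k$ points of $E\cap[x,y]$, and the trace seminorm
of $f$ on these points is at most $M$. By the same mean value property, the step
changes $m!\,f[\,\cdot\,]$ by at most $M\omega(y-x)$. Hence
$\norm{F}_{X(\R)}\le CM$. This completes the proof of (C). It also proves the
inequality in (A) for finite $E$, since that inequality is trivial when
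$\#(E)<k$.

If $E$ is infinite, fix $m+1$ of its points. Consider the $q$-monotone functions
with seminorm at most $CM$ that agree with $f$ at these points. They form a
compact subset of $C^m_{\rm loc}(\R)$, by Lemma \ref{lem.poly}(C) and the
Arzel\`a--Ascoli theorem. We conclude as in the proof of Theorem \ref{thm.jets}.
\end{proof}

\begin{proof}[Explanation of Algorithm \ref{alg}]
Here $\omega(t)=t$. For each window, consider (J1)--(J3) together with the
equations $P_x(x)=f(x)$. The unknowns are $M\ge0$ and the coefficients of the
$P_x$. If $N<k$, we solve this system on $E$ itself and apply Theorem
\ref{thm.jets}. So assume that $N\ge k$.

The solution set is closed. By (J1) and the $k$ prescribed values, the
coefficients stay bounded when $M$ does. So the least $M$ is attained if there
is any solution. The conditions form a first-order formula of bounded size over
the reals. By cylindrical algebraic decomposition \cite{BPR06}, in $C$
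operations we either find a solution with the least $M$ or learn that there is
no solution.

If some window has no solution, then $\norm{f}_q=\infty$, by Theorem
\ref{thm.jets}. Otherwise, let $M$ be the largest of the $L$ minimal values. By
the same theorem, $M\le\norm{f}_q$. The proof of that theorem constructs
functions $F_j$ with seminorm at most $CM$, and we apply Lemma \ref{lem.patch}
with $M_j=CM$. Lipschitz bounds on the intervals $I_i$ give the same bound on
$\R$, so $\norm{F}_{C^{m,1}(\R)}\le CM$.

The functions $\theta,\rho,\psi$ are piecewise polynomials. Hence every function
that occurs on a single window or gap is a piecewise polynomial of bounded
degree with boundedly many pieces. Each window and each gap therefore costs $C$
operations.
\end{proof}

\section{Sharpness}\label{sec.sharp}

In this section, $\chi\ge0$ is a smooth, compactly supported function that
equals $1$ on $[-1,1]$. We have $\omega(t)\ge\omega(1)\min\{t,1\}$. So bounds on
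the derivatives of orders $m$ and $m+1$ control the $C^{m,\omega}$ seminorm.

\begin{proof}[Proof that $k$ is optimal in Theorem \ref{thm.main}(A)]
Let $E=\{0,\delta,\dots,(m+1)\delta\}$, with $\delta>0$ small. Put
$f(0)=\eps\delta^m$, and put $f(x)=x^q$ at the other points. On any $m+1$ points
of $E$, $f$ agrees with $x^q+\eps\chi P$, where $P$ is a polynomial of degree at
most $m$ with coefficients bounded by $C$. Fix $\eps=\eps(m)>0$ so small that
all these functions are $q$-monotone. Their seminorms are at most $C/\omega(1)$.
On the other hand, if $F=f$ on $E$, then Lemma \ref{lem.poly}(C), applied to
$F-x^q$, gives $\norm{F}_{C^{m,\omega}(\R)}\ge c\eps/\omega(\delta)$. Letting
$\delta\to0$, we see that $m+1$ points do not suffice.

For $q=2$, four points do not suffice either. We use Drake's example \cite{D24},
namely $f(x)=|x|$ on $\{0,\pm1,\pm2\}$. Every convex extension equals $|x|$ on
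$[-2,2]$, so $\norm{f}_2=\infty$. If we omit $0$, then $(x^2+2)/3$ is an
interpolant. If we omit $1$ or $2$, we take $F=-x$ on $(-\infty,0]$ and
$F''=\lambda\rho_{1/2,1/4}$, with a suitable $\lambda>0$. The remaining cases
are symmetric.
\end{proof}

We need the following form of the Schoenberg--Whitney theorem
\cite[Chapter XIII]{dB78}. Let $q\ge3$, $z_1<\dots<z_J$ and
$t_1<\dots<t_{2J+q}$. Suppose that $t_{2j}<z_j<t_{2j-1+q}$ for all $j$. Then
arbitrary values at the $t_i$ are interpolated by a unique linear combination of
$1,x,\dots,x^{q-1}$ and the functions $(x-z_j)_+^{q-1}$ and $(x-z_j)_+^{q-2}$.

\begin{proof}[Proof of Theorem \ref{thm.no} for $q\ge3$]
We may assume that $n=1$, since we can place the example on the first axis.
Take $J\ge k_0$, and set
\[
E:=\{1,\dots,2J+q+1\},\qquad z_j:=2j+\tfrac32,\qquad
f_0(x):=\sum_{j=1}^J(x-z_j)_+^{q-1}.
\]
Let $f:=f_0-\eps x^q$ on $E$, where $\eps>0$ is small.

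Suppose that a $q$-monotone $F$ extends $f$. Then
$u:=F+\eps x^q-f_0\in C^{q-2}(\R)$ vanishes on $E$. By Rolle's theorem,
$u^{(q-2)}$ has at least $2J+3$ zeros. But $u^{(q-2)}$ is strictly convex on each
of the $J+1$ closed intervals into which the $z_j$ divide $\R$. So it has at
most $2J+2$ zeros, a contradiction. This proves (B).

Now delete one point of $E$, and let $t_1<\dots<t_{2J+q}$ be the others. Then
$i\le t_i\le i+1$, so $t_{2j}<z_j<t_{2j-1+q}$. We look for an interpolant of the
form
\[
F(x)=P(x)+\sum_{j=1}^J\lambda_j\int(x-\zeta_j-\eps t)_+^{q-1}\rho(t)\,dt,
\qquad\deg P<q.
\]
For $\eps=0$, the equations $F(t_i)=f(t_i)$ are solved by $P=0$, $\lambda_j=1$,
$\zeta_j=z_j$. Near this solution, they are smooth in $(\eps,P,\lambda,\zeta)$,
because no $z_j$ is an integer. Their Jacobian in $(P,\lambda,\zeta)$ is
invertible, by the Schoenberg--Whitney theorem. So for all small $\eps>0$ there
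is a solution with every $\lambda_j>0$. For this solution,
$F^{(q)}=(q-1)!\sum_j\lambda_j\rho_{\zeta_j,\eps}\ge0$, and $F$ has finite
seminorm. One value of $\eps$ serves for every choice of the deleted point.
After multiplying $f$ by a small positive constant, we obtain (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.no} for $q\le2$ and $n\ge2$]
We may assume that $n=2$. The example rests on the following fact: a nonnegative
polynomial of degree at most $2$ that vanishes at $y_0$ is a multiple of
$(y-y_0)^2$.

Let $D_s(y):=y^2$ for even $s$, and $D_s(y):=(y-1)^2$ for odd $s$. Let
$Z(y):=y(y-1)$, so that $|Z|\le D_s+D_{s+1}$. Let $\Psi$ vanish on
$(-\infty,-\frac14]$ and satisfy $\Psi^{(q)}=\rho_{0,1/4}$. Then
$\Psi(x)=x^{q-1}$ for $x\ge\frac14$. Put
\[
T:=4(k_0+1),\qquad\Theta:=\tfrac13\mathbb Z\cap[0,T],\qquad
P(x,y):=\sum_{s=1}^{T-1}\Psi(x-s)D_s(y).
\]
On the set
\[
E_1:=\bigl(\Theta\times\{0,1\}\bigr)\cup
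\bigl(\{0,\tfrac13,T\}\times\{0,1,\dots,m\}\bigr),
\]
define $f_1(x,y):=P(x,y)$ for $x<T$, and $f_1(T,y):=P(T,y)+Z(y)$. For
$0<\delta\le1/m$, put
\[
E_\delta:=\{(x,\delta y):(x,y)\in E_1\},\qquad
f_\delta(x,\delta y):=\delta^mf_1(x,y).
\]
We show that the subsets of $E_\delta$ with $k_0$ points have interpolants whose
seminorms stay bounded as $\delta\to0$, while $E_\delta$ itself does not. The
theorem then follows by fixing a small $\delta$ and multiplying $f_\delta$ by a
constant.

Given $k_0$ points of $E_1$, there is $s\in\{2,6,\dots,T-2\}$ such that none of
them has its first coordinate in $(s-2,s+2)$. Set
\begin{align*}
Q(x,y):=P(x,y)&+\bigl[2\Psi(x-s)-\Psi(x-s+1)-\Psi(x-s-1)\bigr]D_{s+1}(y)\\
&+(T-s)^{1-q}\,\Psi(x-s)Z(y).
\end{align*}
The bracket vanishes for $|x-s|\ge2$, and $Z(0)=Z(1)=0$. So $Q=f_1$ at the given
points. Since $D_{s-1}=D_{s+1}$,
\[
\partial_x^qQ=\sum_{\substack{1\le s'<T\\|s'-s|\ge2}}\rho_{s',1/4}(x)D_{s'}
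+\rho_{s,1/4}(x)\bigl(D_s+2D_{s+1}+(T-s)^{1-q}Z\bigr)\ge0.
\]
Thus $F(x,y):=\chi(y)\delta^mQ(x,y/\delta)$ satisfies $\partial_1^qF\ge0$, and it
interpolates $f_\delta$ at the corresponding points of $E_\delta$. As a
polynomial in $y$, the function $\delta^mQ(x,y/\delta)$ has degree at most
$2\le m$, so its coefficients stay bounded as $\delta\to0$. If $q=1$, it follows
that all derivatives of $F$ of orders $1,\dots,m+1$ are bounded uniformly in
$\delta$. If $q=2$, then for $x\ge T$ the function $F$ is affine in $x$, with a
slope $\lambda(y)$ that is bounded by some $\Lambda$ independent of $\delta$. In
this case we add $\Psi(x-T-1)(\Lambda-\lambda(y))$ to $F$. This preserves the
constraint and the values on $E_\delta$. It makes the slope equal to $\Lambda$
for $x\ge T+2$, and the same uniform bounds follow.

Now suppose that, along a sequence $\delta\to0$, there are extensions $F_\delta$
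of $f_\delta$ with $\partial_1^qF_\delta\ge0$ and with bounded seminorms. For
$x\in\Theta$, put $u_x(y):=\delta^{-m}F_\delta(x,\delta y)$. On bounded sets,
$u_x$ differs from a polynomial of degree at most $m$ by $O(\omega(\delta))$. The
functions $u_0$, $u_{1/3}$ and $u_T$ are prescribed at $m+1$ points. So they
converge locally uniformly, to $0$, $0$ and $P(T,\cdot)+Z$ respectively. For
$x\in\Theta$, the constraint gives
\begin{align*}
u_0&\le u_x\le u_T&&\text{if }q=1,\\
u_0+3x(u_{1/3}-u_0)&\le u_x\le\max\{u_0,u_T\}&&\text{if }q=2.
\end{align*}
Along a subsequence, each $u_x$ therefore converges to a polynomial $V(x,\cdot)$
with $0\le V(x,\cdot)\le|P(T,\cdot)+Z|$ on $\R$. In particular, $V(x,\cdot)$ has
degree at most $2$. Also, $V=P$ on $\Theta\times\{0,1\}$.

Let $\Delta$ be the forward difference in $x$ with step $\frac13$, and let
$x,x+\frac q3\in\Theta$. At most one of the bumps $\rho_{s,1/4}$ has support
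meeting $[x,x+\frac q3]$. So $\Delta^qP(x,\cdot)$ is a multiple of a single
$D_s$. The polynomial $\Delta^qV(x,\cdot)$ is nonnegative, has degree at most
$2$, and agrees with $\Delta^qP(x,\cdot)$ at $0$ and $1$. By the fact stated at
the outset, the two polynomials coincide. Since $V=P=0$ for $x\in\{0,\frac13\}$,
induction on $x$ gives $V(T,\cdot)=P(T,\cdot)$. This contradicts
$V(T,\cdot)=P(T,\cdot)+Z$.
\end{proof}

\end{document}
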